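# A Vizing-Type Theorem for Polyamorous Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyamorous Scheduling asks for an infinite sequence of matchings in an edge-weighted graph that minimises the largest product of an edge's weight and its waiting time. The maximum weighted degree $G^*$ is a lower bound on the optimum $h^*$, and the best known upper bound is $4G^*$. We prove that every simple graph with largest weight $g_{\max}$ satisfies
$$h^*\le G^*+O\big(\sqrt{g_{\max}G^*}\big).$$
A bound of this form was previously known for stars, that is, for Bamboo Garden Trimming. A deterministic polynomial-time algorithm attains it up to a polylogarithmic factor in the additive term, which gives an asymptotic approximation scheme.

For the decision problem, poly density $1-O(1/\sqrt m)$ guarantees a schedule when all frequencies are at least $m$; the previous guarantee was $1/4$. On multigraphs, poly density is still asymptotically exact, which extends Kahn's edge-colouring theorem to arbitrary weights. Finally, we show that the $5/6$ threshold of Pinwheel Scheduling fails for polycules, even bipartite ones.

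## 1 Introduction

Every couple in a group wants to meet regularly, some more urgently than others, and nobody can attend two meetings on one day. How much worse is the best joint calendar than the workload of the busiest person suggests?

When all couples are equally needy, Vizing's theorem gives the answer. If the busiest person has $\Delta$ partners, every couple can meet once in $\Delta+1$ days. With unequal needs, calendars interfere in ways that no single person can see, as in Figure 1.

```
z --2-- u --F-- w --3-- y
         \     /
          4   3
           \ /
            x
```
**Figure 1.** A polycule with five persons. A couple with label $f$ must meet in every $f$ consecutive days.

For large $F$, nobody here is needed on much more than three days in four. Yet there is no schedule, however large $F$ is (Section 6).

We show that such obstacles come only from very frequent relationships. When each relationship is a small part of the busiest person's workload, that workload determines the optimum up to lower-order terms, whatever the graph and the weights.

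### 1.1 Formal Problem Statement

We use the model of Gąsieniec, Smith and Wild [GSW24]. A *polycule* is a graph $(P,R)$ of persons and relationships, simple unless stated otherwise. A *schedule* assigns a matching $S(t)\subseteq R$ to each day $t\in\mathbb N_0$. The *recurrence time* $r_S(e)$ is the least $r$ such that $e$ occurs in every $r$ consecutive days.

**Definition 1.1 (Decision Polyamorous Scheduling, DPS).** Given integer frequencies $f_e\ge1$, find a schedule with $r_S(e)\le f_e$ for all $e\in R$. The instance is *feasible* if one exists.

**Definition 1.2 (Optimisation Polyamorous Scheduling, OPS).** Given growth rates $g_e>0$, find a schedule of minimum *heat* $\max_e g_e\,r_S(e)$. The optimal heat is denoted by $h^*$.

We write $g_{\max}=\max_e g_e$ and $G^*=\max_{v}\sum_{e\ni v}g_e$. The *poly density* $\bar h$ is the least $h$ for which $g/h$ is a convex combination of matchings. It satisfies $G^*\le\bar h\le h^*$ [GSW24]. The poly density of a DPS instance is that of the rates $g_e=1/f_e$. The *load* of a set $C\subseteq R$ is $\lambda(C)=\sum_{e\in C}1/f_e$, and $\lambda(v)$ is the load of the edges at $v$.

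Periods of schedules can be exponentially long. We therefore say that a schedule is *computed in polynomial time* if $S(t)$ can be computed in time polynomial in the input size and $\log(t+2)$.

### 1.2 Related Work

Gąsieniec, Smith and Wild [GSW24] gave an $O(\log\Delta)$-approximation for OPS and proved that ratios below $4/3$ are NP-hard. They asked how far this gap can be closed and whether small poly density implies feasibility. Biktairov et al. [BGJ+25] gave a $5.24$-approximation and showed that poly density $1/4$ suffices. Their Question 6.1 asks whether $5/6$ suffices. Agarwal [Aga26] gives a deadline-driven algorithm with heat $4G^*$. To our knowledge, no factor below $4$ was known even as $g_{\max}/G^*\to0$.

On stars, DPS is Pinwheel Scheduling [HMR+89]. Its density threshold is $5/6$ [Kaw24], and it is PSPACE-complete [FKM+26]. OPS on stars is Bamboo Garden Trimming. The result closest to ours is that of Gąsieniec et al. [GJK+24], who achieve height $G^*+O(\sqrt{g_{\max}G^*})$ on stars. They round frequencies and merge tasks into fewer tasks. In a graph, the two ends of an edge would need different merges, so we take another route. Mendoza-Cadena et al. [MMNS26] replace matchings by other independence systems and prove height $2$ for matroids.

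For equal growth rates, OPS is edge colouring [GSW24]. Besides Vizing's theorem [Viz64], the relevant result is Kahn's [Kah96a]: the chromatic index of a multigraph is asymptotic to its fractional relaxation.

Several of our ingredients are standard. Recursive splitting of time is used for open shops [Fia83] and for packet switches [GH97, Szy09]. Rounding one bit at a time and decomposing intervals dyadically are common in discrepancy theory; see, e.g., [LSV86]. Choosing delays afresh on ever finer frames is the idea behind the packet routing theorem of Leighton, Maggs and Rao [LMR94]. The new ingredient is the drifting-phase construction of Section 3, which balances many different periods at once and for all time.

### 1.3 Our Results

Our main result extends the star bound to all polycules.

**Theorem 1.3 (Weighted Vizing theorem).** *Every OPS instance satisfies*
$$G^*\le h^*\le G^*+O\big(\sqrt{g_{\max}G^*}\big).$$
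*A schedule of heat $G^*+O\big(\sqrt{g_{\max}G^*}\,\log^{5/2}(2G^*/g_{\max})\big)$ can be computed in deterministic polynomial time.*

All hidden constants are absolute. In particular, the bounds do not depend on the number of persons, the degrees or the smallest growth rate. Some additive term is necessary, since an odd clique with equal rates has $h^*=G^*+g_{\max}$.

**Corollary 1.4 (Asymptotic approximation scheme).** *For every $\varepsilon\in(0,1]$, the algorithm of Theorem 1.3 achieves heat at most $(1+\varepsilon)h^*+O\big(\varepsilon^{-1}\log^5(2/\varepsilon)\big)\,g_{\max}$.*

So every constant-factor hardness result for OPS must use instances in which $h^*/g_{\max}$ is bounded. Theorem 1.3 follows from a density theorem.

**Theorem 1.5 (Asymptotic density threshold).** *There is a constant $c$ such that a DPS instance is feasible whenever all frequencies are at least $m$ and $\lambda(v)\le1-c/\sqrt m$ for every person $v$. If $\lambda(v)\le1-c\log^{5/2}(2m)/\sqrt m$ for all $v$, a schedule can be computed in deterministic polynomial time.*

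Load at most $1$ is necessary. Hence the poly density threshold for minimum frequency $m$ tends to $1$.

If a couple may have several relationships, $G^*$ is no longer the right bound: a triangle with many parallel edges has $h^*\ge\frac32G^*$. Poly density remains asymptotically exact.

**Theorem 1.6 (Parallel relationships).** *On multigraphs, every DPS instance with frequencies at least $m$ and poly density at most $1-c\,m^{-1/3}$ is feasible, for a suitable constant $c$. Every OPS instance satisfies $\bar h\le h^*\le\bar h+O\big(g_{\max}^{1/3}\,\bar h^{2/3}\big)$.*

Small frequencies behave differently. We answer Question 6.1 of [BGJ+25] in the negative.

**Theorem 1.7 (No $5/6$ threshold).** *For every $\varepsilon>0$, there is an infeasible DPS instance of poly density below $3/4+\varepsilon$, and an infeasible bipartite one of poly density below $47/60+\varepsilon$.*

We have not optimised constants, and they are large. In particular, we do not improve the worst-case ratio $4$ when $G^*/g_{\max}$ is small.

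## 2 Preliminaries

We use two results on signing the columns of a matrix $A$.

**Theorem 2.1 (Beck and Fiala [BF81]).** *If $A$ is rational and each column has $\ell_1$-norm at most $\tau$, then a vector $\sigma$ of signs $\pm1$ with $\|A\sigma\|_\infty\le2\tau$ can be found in deterministic polynomial time.*

**Theorem 2.2 (Komlós bound; Guo, Fang and Lu [GFL26a]).** *If each column of $A$ has Euclidean norm at most $\tau$, then some vector $\sigma$ of signs satisfies $\|A\sigma\|_\infty\le3\sqrt{2\pi}\,\tau$.*

Theorem 2.2 is recent; Karingula and Lovett [KL26] give an elementary proof with constant $36$. We use it only to remove logarithmic factors, and our polynomial-time bounds do not depend on it.

A simple graph of maximum degree $\Delta$ can be edge-coloured with $\Delta+1$ colours in polynomial time [Viz64, MG92]. For an odd set $U\subseteq P$ with $|U|\ge3$, let $R[U]$ be the set of edges inside $U$. By Edmonds' description of the matching polytope [Edm65],
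$$\bar h=\max\Big\{G^*,\ \max_U\frac{2\,g(R[U])}{|U|-1}\Big\}.\tag{1}$$
On bipartite graphs, $\bar h=G^*$.

When $G^*/g_{\max}$ is bounded, we fall back on the known factor $4$ [BGJ+25, Aga26]. We include the usual power-of-two argument for completeness.

**Lemma 2.3 (Greedy bound).** *On any multigraph, a schedule of heat at most $4G^*$ can be computed in polynomial time.*

*Proof.* Let $\pi_e$ be the largest power of two not exceeding $4G^*/g_e$. Then $\sum_{e\ni v}1/\pi_e<1/2$ for every $v$. Process the edges by increasing $\pi_e$, and give each a residue class modulo $\pi_e$. The classes of the earlier edges adjacent to $e$ have moduli dividing $\pi_e$ and total density below $1$. Hence some class modulo $\pi_e$ avoids them all. It can be found one bit at a time, by always passing to a subclass on which their total relative density stays below $1$. ∎

A family $\mathcal C$ of subsets of $R$ is *$k$-sparse* if each $e\in R$ lies in at most $k$ members. For example, the sets of edges at the individual persons form a $2$-sparse family.

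## 3 Balanced Block Schedules

Cut time into *blocks* of $B$ days, so that block $t$ consists of the days $tB,\dots,(t+1)B-1$. In this section we assign meetings to blocks without yet fixing their days. The graph plays no role here.

**Theorem 3.1 (Block schedules).** *Let $N=2^\ell\ge32$ and $B\ge1$ be integers. Let $\mathcal C$ be a $k$-sparse family on $R$, and let $f_e\ge(N+1)B$ for all $e\in R$. There is a periodic sequence $R_0,R_1,\ldots\subseteq R$ with the following properties.*

*(a) For each $e$, every $f_e$ consecutive days contain an entire block $t$ with $e\in R_t$.*

*(b) For all $C\in\mathcal C$ and all $t$, we have $|R_t\cap C|\le(1+10/N)\,B\,\lambda(C)+E$, where $E=O(k)$.*

*With $E=O(k\ell^5)$ instead, $R_t$ can be computed deterministically in time polynomial in the input size, $N$ and $\log(t+2)$.*

### 3.1 Overview of Proof

If nobody has more than $B-1$ meetings in a block, Vizing's theorem distributes them over its $B$ days. We do not control the day within the block, which costs a fraction of about $B/m$ of each frequency. A surplus of $E$ meetings per block costs a fraction of about $E/B$. The total loss is thus about $\sqrt{E/m}$, and the task is to make $E$ constant.

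The main case is that of edges whose periods, measured in blocks, lie between $N$ and $2N$. One could give each edge a fixed phase and balance each period separately. But each of the roughly $N$ periods may then leave a surplus at the same person, and surpluses with coprime periods eventually coincide.

We let the phases drift instead. Bit $j$ of an edge's phase is chosen afresh after every $2^j(j+1)^2$ meetings. Changing it could delay a meeting by $2^j$ blocks, so at each such moment we first advance the edge by $2^j$ blocks. Summed over all bits, this costs only a constant number of blocks per meeting.

We then fix the bits from most to least significant. While the bits below $j$ are open, each meeting is spread evenly over $2^j$ blocks. One choice of bit $j$ therefore affects about $2^j$ meetings, each with a weight of only $2^{-j}$ per block. This is what lets the signing theorems bound the error independently of the size of the instance.

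**Lemma 3.2 (Drifting phases).** *Let $N=2^\ell\ge32$ and $H=N^2$. Let $\mathcal C$ be a $k$-sparse family on $R$, and let $p_e\in[N,2N]$ be integers. There is an $H$-periodic sequence $(Y_t)_{t\in\mathbb Z}$ of subsets of $R$ such that each $e$ occurs in every $p_e$ consecutive sets, and for all $C\in\mathcal C$ and all $t$,*
$$|Y_t\cap C|\le\sum_{e\in C}\Big(\frac1{p_e-4}+\frac1H\Big)+E_0,\qquad E_0=O(\sqrt k).$$
*With $E_0=128k\ell^5$, the sequence can be computed deterministically in time polynomial in $|R|$, $|\mathcal C|$ and $N$.*

Sections 3.2 and 3.3 prove the lemma. Section 3.4 derives Theorem 3.1 from it.

### 3.2 Drifting a Single Relationship

Fix $e$ and write $p=p_e$. In each period of length $H$, the edge will have
$$M=M_e=\lceil H/(p-4)\rceil\le2N$$
*occurrences*, numbered $0,\dots,M-1$.

For each *level* $j\in\{0,\dots,2\ell-1\}$, let $T_j=2^j(j+1)^2$. At level $j$, occurrence $i$ belongs to *epoch* $\lfloor i/T_j\rfloor$. The edge has one bit $b(j,r)\in\{0,1\}$ for every level $j$ and every epoch $r$ at that level. The *phase* of occurrence $i$ is
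$$\beta_i=\sum_j2^j\,b\big(j,\lfloor i/T_j\rfloor\big).$$

Let $c_i$ be the sum of $2^j$ over all levels $j$ at which the occurrences $i$ and $(i+1)\bmod M$ lie in different epochs. For every choice of the bits,
$$|\beta_{(i+1)\bmod M}-\beta_i|\le c_i.\tag{2}$$
Define $a_0=0$ and $a_{i+1}=a_i+p-c_i$ for $0\le i<M$. These numbers do not depend on the bits. The *position* of occurrence $i$ is $y_i=a_i+\beta_i$. We put $e$ into $Y_t$ whenever $t\equiv y_i\pmod H$ for some $i$.

**Lemma 3.3 (Every choice of bits is safe).** *For every choice of the bits:*

*(a) $N/2\le y_{i+1}-y_i\le p$ for $0\le i<M-1$;*

*(b) $e$ occurs in every $p$ consecutive sets $Y_t$.*

*Proof.* A level with $T_j\ge M$ has one epoch and contributes to no $c_i$. A level with $T_j<M$ contributes to $\lceil M/T_j\rceil\le2M/T_j$ of them. Therefore
$$\sum_ic_i\le2M\sum_{j\ge0}\frac1{(j+1)^2}\le4M.\tag{3}$$

Let $j$ be the largest level with $T_j<M$, so that $c_i<2^{j+1}$ for all $i$. If $j\ge3$, then $2^{j+1}=2T_j/(j+1)^2<4N/16$. If $j\le2$, then $2^{j+1}\le8\le N/4$. In both cases $c_i\le N/4$. By (2), the difference $y_{i+1}-y_i$ lies in $[p-2c_i,\,p]$, which proves (a).

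By (3), $a_M\ge M(p-4)\ge H$. Using (2) again,
$$y_0+H-y_{M-1}\le a_M+\beta_0-a_{M-1}-\beta_{M-1}=p-c_{M-1}+\beta_0-\beta_{M-1}\le p.$$
Extend the positions to all integers $i$ by $y_{i+M}=y_i+H$. The resulting sequence runs from $-\infty$ to $+\infty$ and never increases by more than $p$ in one step. It thus meets every interval of $p$ integers, which proves (b). ∎

### 3.3 Choosing the Bits

*Proof of Lemma 3.2.* By Lemma 3.3, it remains to choose the bits so that the bound on $|Y_t\cap C|$ holds. We fix them level by level, for all edges at once, starting at level $2\ell-1$. All intervals below are cyclic intervals in $\mathbb Z_H$.

Suppose the bits at levels $j$ and above are fixed. Let $z^j_{e,i}$ be the position that occurrence $i$ of $e$ would have if all lower bits were zero. Its final position will lie in the interval $z^j_{e,i}+[0,2^j)$. Define the fractional count
$$L_j(C,t)=2^{-j}\,\big|\{(e,i):e\in C,\ t\in z^j_{e,i}+[0,2^j)\}\big|.$$
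Initially each interval is all of $\mathbb Z_H$, and finally each is a single point. Hence
$$L_{2\ell}(C,t)=\sum_{e\in C}\frac{M_e}H\le\sum_{e\in C}\Big(\frac1{p_e-4}+\frac1H\Big),\qquad L_0(C,t)\ge|Y_t\cap C|.\tag{4}$$
We bound the change from $L_{j+1}$ to $L_j$.

**The effect of one bit.** A bit $x$ at level $j$ belongs to an edge $e(x)$ and governs a set $O_x$ of its occurrences, with $|O_x|\le\min\{T_j,2N\}$. For $i\in O_x$, split the current interval $z^{j+1}_{e(x),i}+[0,2^{j+1})$ into its first half $I_i^0$ and its second half $I_i^1$. Setting the bit to $b$ selects $I_i^b$ for every $i\in O_x$. Put $\sigma_x=2b-1$ and
$$\varphi_x=\sum_{i\in O_x}\big(\mathbf 1_{I_i^1}-\mathbf 1_{I_i^0}\big).$$
Then
$$L_j(C,t)-L_{j+1}(C,t)=2^{-j-1}\sum_{x:\,e(x)\in C}\sigma_x\varphi_x(t).\tag{5}$$

**Dyadic coordinates.** Let $\mathcal D$ be the set of intervals $[r2^s,(r+1)2^s)$ in $\mathbb Z_H$ with $0\le s\le j$. Every interval of length $2^j$ is a disjoint union of members of $\mathcal D$, at most two of each length. Decomposing each half in this way gives $\varphi_x=\sum_{D\in\mathcal D}\alpha_x(D)\mathbf 1_D$ with integer coefficients satisfying
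$$\sum_D|\alpha_x(D)|\le4(j+1)|O_x|\le4(j+1)T_j.\tag{6}$$

We also need the Euclidean norm. The number $|\alpha_x(D)|$ is at most the number of occurrences in $O_x$ whose current interval contains a fixed point $t\in D$. For such an occurrence, $z^{j+1}_{e(x),i}$ lies in $(t-2^{j+1},t]+rH$ for some integer $r$. Lemma 3.3(a) applies with all lower bits set to zero. So these positions, viewed as integers, are at least $N/2$ apart and span less than $2N\cdot2N=4H$. At most five values of $r$ are therefore relevant, and
$$|\alpha_x(D)|\le\mu:=5\big(1+2^{j+2}/N\big).$$
Since $|O_x|\le\min\{T_j,2N\}$, we have $\mu|O_x|\le5(T_j+8\cdot2^j)\le45T_j$. Together with (6), this gives
$$\sum_D\alpha_x(D)^2\le4(j+1)\,\mu|O_x|\le180(j+1)T_j.\tag{7}$$

**Signing.** Form a matrix $A$ with a row for each pair $(C,D)\in\mathcal C\times\mathcal D$ and a column for each bit $x$ at level $j$. Its entry is $\alpha_x(D)$ if $e(x)\in C$, and $0$ otherwise. Each point $t$ lies in exactly $j+1$ members of $\mathcal D$, so (5) yields
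$$|L_j(C,t)-L_{j+1}(C,t)|\le2^{-j-1}(j+1)\,\|A\sigma\|_\infty.\tag{8}$$

By (7) and $k$-sparsity, the columns of $A$ have Euclidean norm at most $\sqrt{180k}\,(j+1)^{3/2}2^{j/2}$. With the signs from Theorem 2.2, the right-hand side of (8) is
$$O\big(\sqrt k\,(j+1)^{5/2}\,2^{-j/2}\big).$$
The sum over all $j$ is $O(\sqrt k)$. With (4), this proves the first claim.

By (6), the columns have $\ell_1$-norm at most $4k(j+1)T_j$. With the signs from Theorem 2.1, the right-hand side of (8) is at most $4k(j+1)^4$. The sum over $j<2\ell$ is at most $128k\ell^5$. Each of the $2\ell$ matrices has at most $2H|\mathcal C|$ rows and $2N|R|$ columns, so the running time is polynomial. ∎

### 3.4 Layering

It remains to handle frequencies of different magnitudes. We apply Lemma 3.2 once per magnitude and pass the meetings down to single blocks by repeated halving. The errors do not accumulate, because every halving also halves the inherited error.

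*Proof of Theorem 3.1.* For $q\ge0$, let $w_q=2^qB$. The $t$-th *$q$-cell* consists of the days $tw_q,\dots,(t+1)w_q-1$, so $0$-cells are blocks. Define the layers
$$R^q=\{e\in R:(N+1)w_q\le f_e<(N+1)w_{q+1}\},$$
and let $Q$ be the index of the last nonempty layer.

For $e\in R^q$, put $\phi=f_e/w_q$ and $p_e=\lfloor\phi\rfloor-1$. Then $p_e\in[N,2N]$. Since $N+1\le\phi<2(N+1)$ and $N\ge32$,
$$\frac1{p_e-4}+\frac1{N^2}\le\frac1\phi\Big(1+\frac6{\phi-6}+\frac{\phi}{N^2}\Big)\le\frac{1+10/N}{\phi}.$$
Lemma 3.2, applied to $R^q$, therefore gives sets $Y^q_t$, one for each $q$-cell, with
$$|Y^q_t\cap C|\le(1+10/N)\,w_q\,\lambda(C\cap R^q)+E_0.\tag{9}$$

We define sets $X^q_t$ from the top down, starting with $X^Q_t=Y^Q_t$. Given $X=X^{q+1}_t$, apply Theorem 2.1 to the incidence matrix of $\mathcal C$ on $X$. This splits $X$ into parts $X'$ and $X''$, each containing at most $|X\cap C|/2+k$ elements of every $C\in\mathcal C$. Set
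$$X^q_{2t}=Y^q_{2t}\cup X',\qquad X^q_{2t+1}=Y^q_{2t+1}\cup X''.$$
We claim that
$$|X^q_t\cap C|\le(1+10/N)\,w_q\sum_{q'\ge q}\lambda(C\cap R^{q'})+2E_0+2k.$$
For $q=Q$ this follows from (9). In the step from $q+1$ to $q$, the inherited main term is halved, which turns $w_{q+1}$ into $w_q$. The new error is at most $(E_0+k)+k+E_0$. This proves the claim, and $R_t=X^0_t$ satisfies (b) with $E=2E_0+2k$.

For (a), let $e\in R^q$. Any $f_e\ge(p_e+1)w_q$ consecutive days contain $p_e$ consecutive entire $q$-cells. One of them has $e$ in its set $Y^q_t$, and the halving passes $e$ to a block inside that cell.

The splitting is deterministic, so the sequence has period $2^QN^2$. To compute $R_t$, we only need the $Q+1$ cells containing block $t$, and $Q\le\log_2\max_ef_e$. ∎

## 4 From Blocks to Days

For the rest of the paper, let $\bar E=\bar E(m)$ be an upper bound on $E+1$ in Theorem 3.1, valid for all $k\le3$ and $N\le m$. It is a constant for the existence statements and $O(\log^5(2m))$ for the algorithmic ones.

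*Proof of Theorem 1.5.* Put $\delta(m)=32\sqrt{\bar E/m}$. We show that $\lambda(v)\le1-\delta(m)$ for all $v$ suffices. We may assume $\delta(m)<1$. We may also assume $m<|R|$, since otherwise the edges can simply take turns.

Let $N$ be the largest power of two not exceeding $\sqrt{m/\bar E}$, and let $B=\lfloor m/(N+1)\rfloor$. Then $N\ge32$ and $B\ge m/(4N)\ge\sqrt{m\bar E}/4$. Hence
$$\frac{10}N+\frac{\bar E}B\le24\sqrt{\bar E/m}\le\delta(m).$$
Apply Theorem 3.1 to the sets of edges at the persons. In each $R_t$, every person has degree at most
$$(1+10/N)\,B\,(1-\delta(m))+E\le B\big(1-\delta(m)+10/N\big)+\bar E-1\le B-1.\tag{10}$$
The graph $(P,R_t)$ is simple, so it splits into $B$ matchings. We schedule these on the $B$ days of block $t$. By Theorem 3.1(a), all frequencies are respected. Since $N,B\le m<|R|$, the algorithmic version runs in polynomial time. ∎

*Proof of Theorem 1.3.* Let $m=\lfloor G^*/g_{\max}\rfloor\ge1$ and $\delta=\delta(m)$, rounded up to a nearby rational for the algorithm. If $\delta>1/2$, then $m$ is bounded by a constant and Lemma 2.3 suffices. Otherwise set
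$$h=\frac{(1+1/m)\,G^*}{1-\delta},\qquad f_e=\lfloor h/g_e\rfloor\ge m.$$
From $h/g_e<f_e+1\le(1+1/m)f_e$ we obtain $\lambda(v)\le(1+1/m)G^*/h=1-\delta$ for every $v$. The previous proof gives a schedule for these frequencies, and its heat is at most $h=G^*+O(\delta G^*)$. Substituting $m\ge G^*/(2g_{\max})$ and the two values of $\bar E$ gives both bounds. ∎

*Proof of Corollary 1.4.* Let $x=G^*/g_{\max}$. The additive term in Theorem 1.3 is $O(\sqrt x\log^{5/2}(2x))\,g_{\max}$. If $x$ exceeds a sufficiently large constant times $\varepsilon^{-2}\log^5(2/\varepsilon)$, this is at most $\varepsilon G^*\le\varepsilon h^*$. Otherwise it is $O(\varepsilon^{-1}\log^5(2/\varepsilon))\,g_{\max}$. ∎

**Remark 4.1 (Removing the logarithms).** Guo, Fang and Lu [GFL26b] achieve constant Komlós discrepancy in polynomial time on a unit-cost real RAM. In that model, our bounds without logarithms are algorithmic as well.

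## 5 Parallel Relationships, Fungible Persons & Groups

Theorem 3.1 reduces other variants of the problem to the corresponding colouring theorems. For a multigraph, let $\chi^*$ be the value of (1) with all rates equal to $1$. Its chromatic index is at most $\chi^*+O(\sqrt{\chi^*})$ [Sch10, CYZ11].

*Proof of Theorem 1.6.* Let $d\le1-c\,m^{-1/3}$ be the poly density of the DPS instance. Let $\mathcal C$ contain the set of edges at each person and the set of parallel edges of each couple. This family is $3$-sparse.

Put $x=(m/\bar E)^{1/3}$. For large $c$, the statement is vacuous unless $x\ge32$. Let $N$ be the largest power of two not exceeding $x$, and let $B=\lfloor m/(N+1)\rfloor\ge\bar Ex^2/4$. Apply Theorem 3.1 and put $W=(1+10/N)Bd$. For large $c$ we have $W\le B$.

Each multigraph $(P,R_t)$ has maximum degree at most $W+\bar E$. Consider an odd set $U$ of size $u\ge3$. Summing Theorem 3.1(b) over the couples in $U$ and using (1) gives
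$$|R_t[U]|\le W\,\frac{u-1}2+\bar E\,\frac{u(u-1)}2.$$
Summing degrees gives $|R_t[U]|\le(W+\bar E)u/2$. Hence
$$\frac{2|R_t[U]|}{u-1}\le W+\bar E+\min\Big\{\bar E(u-1),\ \frac{W+\bar E}{u-1}\Big\}\le W+\bar E+\sqrt{\bar E(W+\bar E)}.$$
Since $W,\bar E\le B$, the chromatic index of $R_t$ is at most
$$W+O\big(\sqrt{\bar EB}\big)\le B\big(d+O(1/x)\big).$$
This is at most $B$ when $c$ is large, so every block can be scheduled.

For OPS, repeat the proof of Theorem 1.3 with $\bar h$ in place of $G^*$ and $\delta=c\,m^{-1/3}$. This is valid because (1) is monotone and homogeneous in $g$, and $G^*\le\bar h$. ∎

In the *fungible* variant of [GSW24], person $v$ may attend $s(v)$ meetings per day.

**Corollary 5.1 (Fungible persons).** *Theorem 1.5 holds for the fungible variant, with $\lambda(v)/s(v)$ in place of $\lambda(v)$.*

*Proof.* The calculation in (10) bounds the degree of $v$ in $R_t$ by $s(v)(B-1)$. Split $v$ into at most $s(v)$ copies of degree at most $B-1$ each, and colour the resulting simple graph with $B$ colours. ∎

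We can also let each relationship be a fixed group of persons, so that a day consists of pairwise disjoint groups.

**Corollary 5.2 (Group meetings).** *For all $r\ge2$ and $\varepsilon\in(0,1)$, there is an $m$ with the following property. If all groups have size at most $r$, any two persons share at most one group, all frequencies are at least $m$, and $\lambda(v)\le1-\varepsilon$ for all $v$, then a schedule exists.*

*Proof.* By Kahn's theorem [Kah96b], such a hypergraph with maximum degree at most $D$ has chromatic index at most $(1+\varepsilon/2)D$, provided $D$ is large in terms of $r$ and $\varepsilon$. Apply Theorem 3.1 with $k=r$. For sufficiently large constants $N$ and $B$, every $R_t$ has maximum degree at most $D=(1-\varepsilon/2)B$. It can therefore be coloured with $B$ colours. Take $m=(N+1)B$. ∎

## 6 Infeasible Polycules of Low Density

Both constructions contain an edge of arbitrarily large frequency $F$. A single meeting on that edge forces the calendars around it, and the forced meetings collide.

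*Proof of Theorem 1.7.* Consider Figure 1. The largest personal load is $\lambda(u)=3/4+1/F$. The triangle has load $7/12+1/F$, and every other triple induces part of a star. The set of all five persons contributes $(17/12+1/F)/2$ to (1). So the poly density is $3/4+1/F$.

Suppose a schedule exists, and let $uw$ meet on a day $t\ge2$. Then $zu$ meets on days $t-1$ and $t+1$. Person $u$ is thus busy on days $t-1$, $t$ and $t+1$, so $ux$ meets on both $t-2$ and $t+2$.

The edges $xw$ and $wy$ must each occur in $\{t-1,t,t+1\}$. Hence one takes day $t-1$ and the other takes day $t+1$.

- If $xw$ takes day $t-1$, it misses days $t$ and $t+1$, so it needs day $t+2$.
- If $xw$ takes day $t+1$, it misses days $t-1$ and $t$, so it needs day $t-2$.

In both cases it collides with $ux$ at person $x$.

For the bipartite instance, take a cycle $u,u',v',v$ with frequencies
$$f_{uu'}=4,\qquad f_{u'v'}=2,\qquad f_{v'v}=4,\qquad f_{vu}=F.$$
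Attach a pendant edge of frequency $2$ to $u$, and pendant edges of frequencies $3$ and $5$ to $v$. The poly density is the largest personal load, $\lambda(v)=47/60+1/F$.

Let $vu$ meet on a day $t\ge2$. As before, $uu'$ meets on days $t\pm2$. This forces $u'v'$ onto days $t\pm1$. The edge $v'v$ then misses days $t-1$, $t$ and $t+1$, so it meets on days $t\pm2$. This in turn forces the frequency-$3$ edge at $v$ onto days $t\pm1$. Now $v$ is busy on five consecutive days, none of which serves its frequency-$5$ edge. ∎

**Remark 6.1 (Some slack is always needed).** A known family of stars (see [FGOW26]) shows that Theorem 1.5 needs slack $\Omega(1/m)$. Take one edge of frequency $m\ge2$, then $m-1$ edges of frequency $m+1$, and one of frequency $F$. The load is $1-\frac{m-1}{m(m+1)}+\frac1F$. Some meeting of the last edge lies between two consecutive meetings of the first. These three meetings fit into a window of $m+1$ days, leaving only $m-2$ days for the other $m-1$ edges.

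## 7 Open Problems & Future Directions

The slack needed at minimum frequency $m$ lies between $\Omega(1/m)$ and $O(1/\sqrt m)$. Does $h^*\le G^*+g_{\max}\operatorname{polylog}(2G^*/g_{\max})$ hold on all simple graphs? Colouring blocks independently cannot show this, since it loses about $B/m$ to the order within a block and $1/B$ to Vizing's extra colour.

Without a lower bound on the frequencies, the poly density threshold is now known to lie between $1/4$ and $3/4$. Its value, and the best worst-case approximation ratio, remain open. A natural target is $h^*\le2\bar h$. This would match the bound for matroids [MMNS26] and is best possible already on stars. By Theorem 1.3, it holds whenever $G^*/g_{\max}$ exceeds an absolute constant.
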